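# Randomized Time Division Achieves the Sum Capacity of the Poisson Broadcast Channel with Large Dark Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superposition coding is known to be optimal for the continuous-time Poisson broadcast channel outside an interval of gain ratios. Inside this interval, Marton's inner bound and the UV outer bound can differ. We close this gap for the sum rate when the dark currents and their difference are large. For all gain ratios in the interval, apart from arbitrarily small margins at its ends, randomized time division attains the sum capacity exactly. It also attains the adjacent arcs of the capacity boundary. On these channels superposition coding is strictly suboptimal and the UV bound is strictly loose. The converse uses Gaussian auxiliary receivers that are adapted to the code and to their own past observations.

## I. Introduction

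In the two-receiver Poisson broadcast channel (P-BC), the sender transmits a waveform $X(t)\in[0,1]$. Receiver $i$ observes a Poisson process $Y_i$ of rate $A_i(X(t)+s_i)$, where $A_i$ is its gain and $s_i$ is its input-referred dark current. Independent uniform messages $M_1$ and $M_2$ are intended for the two receivers. We assume $s_1<s_2$, write $\alpha=A_1/A_2$, and measure rates in nats per unit time.

Lapidoth, Telatar, and Urbanke [1] used Wyner's discretization [2] to determine when this channel is degraded. Kim, Nachman, and El Gamal [3] proved that one receiver is more capable than the other exactly when $\alpha\ge\alpha_2$ or $\alpha\le\alpha_3$, where

$$\alpha_2=\frac{s_2\log(1+1/s_2)-1}{s_1\log(1+1/s_1)-1},\qquad \alpha_3=\frac{(1+s_2)\log(1+1/s_2)-1}{(1+s_1)\log(1+1/s_1)-1}.$$

They extended the optimality of superposition coding somewhat above $\alpha_3$. In the remaining range they found numerically a gap between Marton's inner bound [4] and the UV outer bound [5], and they left the capacity open. Shende and Wagner [6] later treated the more capable case by stochastic calculus.

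For binary inputs, Marton's region reduces to the randomized time division (RTD) region of Hajek and Pursley [7], [8]. Its slopes at the corner points are optimal [9], and its optimizers tensorize locally [10]. Marton's region is tight, with the UV bound loose, for certain product channels [11] and, through the auxiliary receiver method [12], for certain sum channels [13]. It is not tight in general [14], and the recent general capacity formula in [15] has unbounded auxiliary alphabets. To our knowledge, none of these results gives the sum capacity of a P-BC on which superposition coding fails.

We determine that sum capacity on an unbounded open set of parameters. In the volume sense of [3], the set contains almost all channels with no more capable receiver. Large dark currents are a hypothesis of the theorem, but the equality it asserts is exact. We do not obtain the entire capacity region, and small dark currents remain open.

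The idea is to recover the terms $I(M_1;M_2|Y_i)$ that the UV bound discards. A code can beat RTD only by using input symbols about which both receivers remain uncertain, even given their own messages. We show that such symbols make the messages dependent given the output, and that this costs more than it gains. As in [12], we compare the true outputs with an auxiliary output $J$ and use $I(M_1;M_2|J)\ge0$. Here $J$ observes a signal built from the receivers' estimation errors.

Section II reviews RTD. Section III states the results, and Section IV proves the converse. Section V adds an average power constraint, and Section VI discusses what remains open.

## II. Randomized time division inner bound

Rescale time so that $A_2=2s_2$. An on-off input with duty cycle $q$ and short slots has information rate [2]

$$I_i(q)=A_i\big[q(1+s_i)\log(1+s_i)+(1-q)s_i\log s_i-(q+s_i)\log(q+s_i)\big].$$

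Let $C_i=\max_qI_i(q)$, and define

$$D=I_1-I_2,\qquad \varepsilon=\frac13\Big(\frac1{s_1}-\frac1{s_2}\Big),\qquad z=\frac{\alpha-\alpha_3}{\alpha_2-\alpha_3}.$$

Neither receiver is more capable precisely when $0<z<1$. We write $\|\chi\|$ for the $C^2$ norm on $[0,1]$.

**Lemma 1.** Let $D_z(q)=q(1-q)(z-q)$. Uniformly in $s_2>s_1$ and $z\in[0,1]$, as $s_1\to\infty$,

$$I_i''=-2+O(1/s_1),\qquad \|D/\varepsilon-D_z\|=O(1/s_1).$$

*Proof.* By [3], $[\alpha_3,\alpha_2]$ lies between $s_1/s_2$ and $(1+s_1)/(1+s_2)$. Write

$$\alpha=\frac{s_1}{s_2}+y\,\frac{s_2-s_1}{s_2(1+s_2)},\qquad 0\le y\le1.$$

Since $I_i''=-A_i/(q+s_i)$, the first claim follows, and $D''=6\varepsilon(q-y+O(1/s_1))$. Thus $D/\varepsilon$ is within $O(1/s_1)$ of $D_{3y-1}$. The values $\alpha_3$ and $\alpha_2$ solve $D'(0)=0$ and $D'(1)=0$, respectively. Hence $z=3y-1+O(1/s_1)$. ∎

In RTD, each slot has a type $W\in\{1,2\}$, and both receivers decode the sequence of types. Slots of type $i$ occur with probability $\tau_i$ and carry $\mathrm{Bern}(q_i)$ symbols for receiver $i$. Put $p=\tau_1q_1+\tau_2q_2$. We call the scheme *balanced* if

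$$\tau_1D(q_1)+\tau_2D(q_2)=D(p).$$

In that case $R_0=I_i(p)-\sum_w\tau_wI_i(q_w)$ is the same for both receivers. By [2], [7], the pair $(R_0+\tau_1I_1(q_1),\ \tau_2I_2(q_2))$ is achievable, as is the pair obtained by giving $R_0$ to receiver 2.

For $\mu\ge1$ and $\lambda\in[0,1]$, define

$$H=(\mu-\lambda)I_1+\lambda I_2,\qquad \varphi_1=\lambda D,\qquad \varphi_2=-(1-\lambda)D-(\mu-1)I_1 .$$

For every $\lambda$, the first of these rate pairs satisfies

$$\mu R_1+R_2=H(p)+\tau_1\varphi_1(q_1)+\tau_2\varphi_2(q_2). \tag{1}$$

## III. Optimality of randomized time division

The receivers differ by $O(\varepsilon)$, so this is the natural scale for the weight $\mu-1$. Let

$$\beta_*(z)=\min\Big\{1-z,\ \frac{4z^2}{1+4z^2}\Big\}.$$

**Theorem 1.** For every $\delta>0$ there is an $s_0$ such that the following holds whenever $s_1\ge s_0$, $s_2-s_1\ge s_0$, and $\delta\le z\le1-\delta$.

1. For $0\le\beta\le(1-\delta)\beta_*(z)$, the maximum of $(1+\beta\varepsilon)R_1+R_2$ over the capacity region is attained by a balanced RTD scheme.
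2. The same is true of $R_1+(1+\beta\varepsilon)R_2$ for $0\le\beta\le(1-\delta)\beta_*(1-z)$.

In particular, the sum capacity is

$$C_{\rm sum}=\max\big\{I_2(p)+\tau_1D(q_1)\big\},$$

where the maximum is over balanced schemes.

**Corollary 1.** Under these hypotheses, with $s_0$ large enough, there is a $c=c(\delta)>0$ such that

$$\max\{C_1,C_2\}+c\varepsilon\le C_{\rm sum}\le C_{\rm UV}-c\varepsilon,$$

where $C_{\rm UV}$ is the largest sum rate in the UV bound.

The sum rate of superposition coding is $\max\{C_1,C_2\}$, so neither it nor the UV bound is tight.

**Remark 1.** Following [3], consider parameters $(\alpha,s_1,s_2)\in[0,1]\times[0,b]^2$ with $s_1<s_2$. The set where $0<z<1$ has volume of order $b$, by the proof of Lemma 1. Since $\alpha_2-\alpha_3\le1/(1+s_2)$, the conditions involving $s_0$ remove a volume of only $O(s_0\log b)$. As $\delta$ is arbitrary, Theorem 1 covers a fraction of this set that tends to one as $b\to\infty$.

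The proof has two ingredients. The first describes the optimal scheme and is proved in Appendix A.

**Lemma 2.** Let $z$ and $\beta$ be as in part 1 of Theorem 1, and let $\mu=1+\beta\varepsilon$. There is a $c_*=c_*(\delta)>0$ such that, for all large $s_1$, there exist $\lambda$, an affine function $\ell$, and a balanced scheme with the following properties. The mean $p$ maximizes $H+\ell$. The functions $\psi_i=\ell-\varphi_i$ satisfy $\psi_i(q_i)=0$. Moreover,

$$\lambda,q_1,q_2\in[c_*,1-c_*],\qquad |q_1-q_2|\ge c_*,\qquad \|\ell\|\le\varepsilon/c_*,\qquad \psi_i(q)\ge c_*\varepsilon(q-q_i)^2 . \tag{2}$$

The second ingredient is an inequality valid at every block length. A *slotted code* of duration $T$ has $n$ equal slots, and its input in slot $t$ is a function $X_t\in\{0,1\}$ of the messages. Let $\bar p=n^{-1}\sum_t\mathsf E X_t$.

**Theorem 2.** For every $c_*>0$ there is an $\eta_*>0$ with the following property. Suppose that (2) holds and that

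$$|I_i''+2|\le\eta,\qquad \|D\|\le\varepsilon/c_*,\qquad 0\le\mu-1\le\varepsilon\le\eta,\qquad \max\{\eta,\eta^2/\varepsilon\}\le\eta_* .$$

Then every slotted code satisfies

$$\mu I(M_1;Y_1)+I(M_2;Y_2)\le T\big(H(\bar p)+\ell(\bar p)\big).$$

*Proof of Theorem 1.* Slotted codes suffice [1], [2]. Indeed, decoding sets can be approximated using the counts in finitely many intervals. These counts depend on a waveform only through its integrals over the intervals, and slotted waveforms approximate those integrals.

By Lemma 1, we may take $\eta$ to be a constant multiple of $1/s_1$. Then $\eta^2/\varepsilon$ is a constant multiple of $1/s_1+1/(s_2-s_1)$, so Theorem 2 applies for large $s_0$. Fano's inequality and Lemma 2 give $\mu R_1+R_2\le H(p)+\ell(p)$. Since $\psi_i(q_i)=0$, this is the achievable value (1).

For part 2, exchange the receivers, which Theorem 2 permits. After the substitution $q\mapsto1-q$, the limit of $-D/\varepsilon$ is $D_{1-z}$. The proof of Lemma 2 therefore applies with $1-z$ in place of $z$. ∎

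*Proof of Corollary 1.* Use the scheme of Lemma 2 with $\beta=0$. Since $p$ maximizes $H+\ell$, we have $I_i'(p)=O(\varepsilon)$. Hence $I_i(p)=C_i-O(\varepsilon^2)$ and $p\to1/2$. Also

$$C_{\rm sum}=I_2(p)+\tau_1D(q_1)=I_1(p)-\tau_2D(q_2).$$

By (2), $\varphi_i(q_i)=\ell(q_i)\ge c\varepsilon$. Appendix A shows that $\tau_1$ and $\tau_2$ stay away from zero. This gives the lower bound.

In any limit as $s_1\to\infty$, we have $\tau_1(1-q_1)<1/2$, because $q_2<1$ and $\tau_2>0$. Thus $\tau_1D_z(q_1)<z^2/8$.

Now evaluate the UV bound at the same $p$. Let $\mathsf E[X|U]$ take the values $\{0,r\}$, and let $\mathsf E[X|V]$ take the values $\{z/2,1\}$. For $r=(1+z)/2$, both $I(U;Y_1)+I(X;Y_2|U)$ and $I(V;Y_2)+I(X;Y_1|V)$ equal $I_2(p)+\varepsilon(z^2/8+o(1))$. The remaining constraint satisfies $I(U;Y_1)+I(V;Y_2)\to(r-z/2)/2$. This exceeds $\lim C_2=1/4$ for any fixed larger $r$. Taking $r$ slightly larger and using compactness proves the upper bound. ∎

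## IV. Proof of the converse

We now prove Theorem 2. The positive constants $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $c_*$. Throughout, $\{i,j\}=\{1,2\}$ and $M=(M_1,M_2)$.

### A. Observations and their information rates

For a process $\xi=(\xi_1,\dots,\xi_n)$, write

$$\langle\xi\rangle=\frac1n\sum_t\mathsf E\,\xi_t,\qquad \operatorname{mmse}(\xi|\cdot)=\langle\operatorname{Var}(\xi|\cdot)\rangle .$$

Operations on processes are performed slot by slot. For an observation $O$, let

$$f(O)=\frac{I(M;O)}T,\qquad f_i(O)=\frac{I(M;O|M_i)}T.$$

Independence of the messages gives

$$g(O):=f_1(O)+f_2(O)-f(O)=\frac{I(M_1;M_2|O)}T\ge0. \tag{3}$$

Let $\theta Y_i$ denote output $i$ with its gain multiplied by $\theta$. For a bounded process $\xi$ determined by $M$, let

$$[\xi]_\theta=\big(\sqrt{2\theta T/n}\;\xi_t+Z_t\big)_{t\le n},$$

where the $Z_t$ are independent standard Gaussians. We call $\theta$ the *strength*. Components of a list of observations have independent noises. Two Gaussian observations of the same process are equivalent to one with the sum of their strengths.

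An observation $O=(\theta_1Y_1,\theta_2Y_2,[X]_\theta)$ is called *ordinary*, and we set

$$I_O(q)=\theta_1I_1(q)+\theta_2I_2(q)+\theta q(1-q).$$

We write $O\succeq O'$ if $I_O-I_{O'}$ is concave.

The following facts hold for every distribution of $M$. They therefore also hold after conditioning on a message or on other observations.

- **(F1)** The derivative of $f(O)$ in the strength of a component $\theta Y_i$ is $\langle I_i(\mathsf E[X|O])\rangle$. For a component $[\xi]_\theta$, it is $\operatorname{mmse}(\xi|O)$ [16], [17].
- **(F2)** The function $f$ is jointly concave in the strengths of the Gaussian components [18].
- **(F3)** If $O\succeq O'$, then $\operatorname{mmse}(\xi|O)\le\operatorname{mmse}(\xi|O')$ for every function $\xi$ of $M$.

Fact (F3) is a form of the less noisy order (compare [19]). To prove it, let $A$ be generated from $M$, and interpolate the strengths linearly from $O'$ to $O$. By (F1) and Jensen's inequality, the information about $A$ is nondecreasing along this path. Now take $A$ binary with $\mathsf P\{A=1|M\}=(1+s\xi)/2$. As $s\to0$,

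$$I(A;O)=\tfrac12s^2\operatorname{Var}(\mathsf E[\xi|O])+o(s^2),$$

which gives (F3).

### B. Comparing a code with an RTD code

Let $\kappa=L\eta\le1$, where $L$ is a large constant chosen at the end. Put $\kappa_\theta=\kappa\min\{1,3\theta,3(1-\theta)\}$, and join $Y_2$ to $Y_1$ by the path

$$K_\theta=\big((1-\kappa_\theta)\theta Y_1,\ (1-\kappa_\theta)(1-\theta)Y_2,\ [X]_{\kappa_\theta}\big),\qquad 0\le\theta\le1 .$$

The small Gaussian component will allow us to use (F2). We have

$$\frac{d}{d\theta}I_{K_\theta}=D+\chi_\theta,\qquad \|\chi_\theta\|\lesssim\kappa\eta,\qquad \int_0^1\chi_\theta\,d\theta=0 . \tag{4}$$

For each $i$, draw $\theta$ uniformly, reveal it, and let $\pi_i=\mathsf E[X|M_i,K_\theta]$. Use independent draws and independent noises for $i=1,2$. Define

$$e_i=X-\pi_i,\qquad a_i=\mathsf E\big[|e_i|\,\big|\,M\big],\qquad b_i=\mathsf E\big[(\pi_i-q_j)^2\,\big|\,M\big],\qquad N=\langle a_1a_2\rangle .$$

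Thus $N$ measures how often both receivers are uncertain about the same symbol.

Give a slot the type $W=1$ if $a_1+b_2\le a_2+b_1$, and the type $W=2$ otherwise. The types are functions of $M$. Define

$$x_i=\begin{cases}X,&W=i,\\ q_j,&W=j,\end{cases}\qquad h_i=X-x_i,\qquad h=h_1+h_2,\qquad m=X-h=q_W .$$

In an ideal RTD code, $\pi_i$ would equal $x_i$. We measure two ways in which this can fail:

$$u_i(O)=\operatorname{mmse}(x_i|M_i,O),\qquad o_i(O)=\big\langle\mathsf E[h_i|M_i,O,W]^2\big\rangle .$$

In $o_i$, only the type of the current slot is given. The quantity $u_i$ records knowing too little, and $o_i$ records knowing too much. Let

$$u=u_1+u_2,\qquad o=o_1+o_2,\qquad B=\int_0^1(u+o)(K_\theta)\,d\theta .$$

Finally, set $\zeta=c_*$ and $\zeta'=2\zeta-\zeta^2$, and define

$$\Lambda_i(\chi)=\langle\chi(x_i)+\chi'(x_i)h_i\rangle,\qquad Q(\cdot)=\operatorname{mmse}(X|\cdot)-\operatorname{mmse}(X-\zeta h|\cdot).$$

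The elementary estimates below are proved in Appendix B.

**Lemma 3.** Let $O$ be any observation and $\pi=\mathsf E[X|M_i,O]$. Evaluate $u_i$ and $o_i$ at $O$.

1. $\langle(\pi-x_i)^2\rangle$ is within constant factors of $u_i+o_i$.
2. $|\langle\chi(\pi)\rangle-\Lambda_i(\chi)|\lesssim\|\chi\|(u_i+o_i)$.
3. If $\xi$ is a function of $(W,X)$ with $|\xi|\le2$ and with slope $k$ in $X$ on $\{W=j\}$, then $\operatorname{mmse}(\xi|M_i,O)=k^2(\langle h_i^2\rangle-o_i)+O(u_i)$.
4. $Q(M_i,O)\ge\zeta'\langle h_i^2\rangle+cu_i-Co_i$.
5. For every $\omega>0$, $\;Q(O)\le\zeta'\langle h^2\rangle+\omega\operatorname{mmse}(m|O)+C\omega^{-1}o(O)$.
6. If $\chi$ is concave and vanishes at $0$ and $1$, then $\langle\chi(\mathsf E[X|O])\rangle\le\Lambda_1(\chi)+\Lambda_2(\chi)+C\|\chi\|\operatorname{mmse}(m|O)$.
7. If $O\succeq O'$, or if $O$ contains $O'$, then $u_i(O)\le u_i(O')$ and $o_i(O)\ge o_i(O')$.

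By (F1), (4), and part 2, for every $\theta$ we have

$$f_i(Y_1)-f_i(K_\theta)=\Lambda_i(I_1-I_{K_\theta})+O(\eta B). \tag{5}$$

Theorem 2 follows from the next two lemmas.

**Lemma 4.** If $\eta$ and $\kappa\eta/\varepsilon$ are sufficiently small, then

$$\frac{\mu I(M_1;Y_1)+I(M_2;Y_2)}T\le H(\bar p)+\ell(\bar p)-\lambda g(Y_1)+C\varepsilon N-c\varepsilon B .$$

**Lemma 5.** For every sufficiently small $\nu>0$, there are constants $C_\nu$ and $L_\nu$, depending only on $\nu$ and $c_*$, such that for $L\ge L_\nu$,

$$N\le C_\nu\,g(Y_1)/\kappa+C\nu B .$$

*Proof of Theorem 2.* Substitute Lemma 5 into Lemma 4. Choose $\nu$ so that the coefficient of $B$ is negative. Since $\varepsilon/\kappa\le1/L$, we can then choose $L\ge L_\nu$ so that the coefficient of $g(Y_1)$ is negative. Finally, choose $\eta_*$ so that $\kappa\le1$ and the hypotheses of Lemma 4 hold. This is possible because $\kappa\eta=L\eta^2$. ∎

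### C. Proof of Lemma 4

By (3), the left side equals

$$\begin{aligned}&(\mu-\lambda)f(Y_1)+\lambda f(Y_2)+\lambda\,[f_2(Y_1)-f_2(Y_2)]-(1-\lambda)[f_1(Y_1)-f_1(Y_2)]\\&\qquad-(\mu-1)f_1(Y_1)-\lambda g(Y_1)-(1-\lambda)g(Y_2).\end{aligned}$$

The first two terms sum to at most $H(\bar p)$, by (F1) and concavity. By (4) and Lemma 3.2,

$$f_i(Y_1)-f_i(Y_2)=\langle D(\pi_i)\rangle+O(\kappa\eta B),$$

because the terms $\Lambda_i(\chi_\theta)$ integrate to zero.

Next, scale all strengths in $K_\theta$ up from zero. Fact (F1) and Jensen's inequality give $f_1(K_\theta)\ge\langle I_{K_\theta}(\mathsf E[X|M_1,K_\theta])\rangle$. Add (5), apply Lemma 3.2 to $I_1-I_{K_\theta}$, and average over $\theta$. This yields

$$f_1(Y_1)\ge\langle I_1(\pi_1)\rangle-C\eta B.$$

Since $\langle\ell(\pi_i)\rangle=\ell(\bar p)$, the left side of the lemma is therefore at most

$$H(\bar p)+\ell(\bar p)-\lambda g(Y_1)+\langle\ell(X)-\psi_1(\pi_2)-\psi_2(\pi_1)\rangle+C(\kappa+\varepsilon)\eta B. \tag{6}$$

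We claim the pointwise bound

$$\ell(X)-\psi_1(\pi_2)-\psi_2(\pi_1)\le C\varepsilon|e_1||e_2|-c\varepsilon(\pi_1-q_2)^2(\pi_2-q_1)^2 . \tag{7}$$

By symmetry, assume $|e_1|\le|e_2|$. Since $\ell(X)=\psi_2(X)$, the left side is at most $C\varepsilon|e_1|-\psi_1(\pi_2)$. If $|e_2|$ is below a small constant, then (2) gives $C\varepsilon|e_1|\le\psi_1(\pi_2)/2$. Otherwise $|e_1|\lesssim|e_1||e_2|$. In both cases, (2) gives (7).

By conditional independence, the average of (7) is $C\varepsilon N-c\varepsilon\langle b_1b_2\rangle$. Each $q_j$ is away from $0$ and $1$, so $a_i+b_i\ge c$. Considering which summand is at least $c/2$ for each $i$ gives

$$\min\{a_1+b_2,\ a_2+b_1\}\lesssim a_1a_2+b_1b_2 .$$

The definition of $W$ and Lemma 3.1 now imply $B\lesssim N+\langle b_1b_2\rangle$. Hence the average of (7) is at most $C\varepsilon N-c\varepsilon B$, with new constants. This absorbs the last term of (6). ∎

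### D. Proof of Lemma 5

Fix $\theta\in[1/3,2/3]$ with $(u+o)(K_\theta)\le3B$. Write $K=K_\theta=(K',[X]_\kappa)$, where $K'$ is the Poisson part, and put

$$\bar B=B+g(Y_1)/\kappa .$$

**Step 1: a comparison inequality.** Let $d\ge\eta$. Let $O$ be ordinary, with $K\succeq O$, $Y_1\succeq O$, and $\|I_K-I_O\|\le3d$. Put $r=C_0d$, where $C_0$ is a large constant. We show that every observation $J$ satisfies

$$\sum_i[f_i(O)-f_i(J)]-\big[f(O,[m]_r)-f(J)\big]\le g(Y_1)+Cd\,\big(B+u(O)\big). \tag{8}$$

Interpolate linearly from $O$ to $K$. By Lemma 3.7, along this path $u$ is at most $u(O)$ and $o$ is at most $3B$. Fact (F1), Lemma 3.2, and (5) give

$$f_i(Y_1)\ge f_i(O)+\Lambda_i(I_1-I_O)-Cd\,\big(B+u(O)\big).$$

Next, interpolate linearly from $(O,[m]_r)$ to $Y_1$. Apply Lemma 3.6 to the concave function $I_1-I_O$. For large $C_0$, its error term is absorbed by the derivative $-r\operatorname{mmse}(m|\cdot)$. Thus

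$$f(Y_1)\le f(O,[m]_r)+\Lambda_1(I_1-I_O)+\Lambda_2(I_1-I_O).$$

The $\Lambda_i$ terms cancel in $g(Y_1)$. The resulting inequality and $g(J)\ge0$ give (8).

**Step 2: the receivers still know the types under a weaker observation.** Let $d=c_0\kappa$ and $y=\kappa/2$. The small constants $c_0$ and $\omega$ are chosen below. Set

$$O=(K',[X]_{\kappa-d}),\qquad J=\big(K',\,[X]_{\kappa-d-y},\,[X-\zeta h]_y,\,[m]_{r'}\big),\qquad r'=r+\omega y .$$

For large $L$, Step 1 applies to $O$. Take $c_0$ and $\omega$ small enough that $r'\le\kappa$.

We first prove that $o(J)\lesssim B$. Fix $i$, and let $J^+=(J,[x_i]_\rho)$, where $\rho=C_1\kappa$. For an observation $O'$, define

$$\Psi(O')=d\operatorname{mmse}(X|M_i,O')+yQ(M_i,O')-r'\operatorname{mmse}(m|M_i,O')-\rho\operatorname{mmse}(x_i|M_i,O').$$

On the segment from $K$ to $J^+$, the derivative of $f_i$ is $-\Psi$. By (F2), $\Psi(J^+)\ge\Psi(K)$. With $k=d+y\zeta'$, Lemma 3.3 gives

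$$\Psi(J^+)\le k\big(\langle h_i^2\rangle-o_i(J^+)\big)+(C\kappa-\rho)\,u_i(J^+),$$

where $C$ does not depend on $C_1$. Choose $C_1\ge C$. The same lemma gives $\Psi(K)\ge k\langle h_i^2\rangle-O(\kappa B)$. Since $k\ge\kappa\zeta'/2$, we obtain $o_i(J)\le o_i(J^+)\lesssim B$.

Now bound $f_i(J)$ by its tangent plane at $O$. Lemmas 3.3, 3.4, and 3.7 give

$$f_i(O)-f_i(J)\ge y\big[\zeta'\langle h_i^2\rangle+cu_i(O)-CB\big]-Cr'u_i(O).$$

Bound $f(O,[m]_r)$ by its tangent plane at $J$. Lemma 3.5 gives

$$f(O,[m]_r)-f(J)\le yQ(J)-\omega y\operatorname{mmse}(m|J)\le y\zeta'\langle h^2\rangle+C\omega^{-1}yB.$$

Substitute these bounds into (8). The leading terms cancel, because $\langle h^2\rangle=\langle h_1^2\rangle+\langle h_2^2\rangle$. We are left with

$$cy\,u(O)\le g(Y_1)+C(d+\omega y)\,u(O)+C\omega^{-1}\kappa B .$$

Fixing $\omega$ and $c_0$ sufficiently small gives $u(O)\lesssim\bar B$.

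If $1-d/2\le\theta\le1-\eta$, then $[X]_\theta\succeq O$. Also, every observation on the path from $Y_2$ to $Y_1$ is $\succeq[X]_\theta$. Lemma 3.7 therefore yields

$$(u+o)([X]_\theta)\lesssim\bar B\qquad\text{for }1-d/2\le\theta\le1-\eta . \tag{9}$$

**Step 3: an auxiliary receiver built from the estimation errors.** Put $\gamma=\nu^4$, and let $d_k=(d/2)\gamma^{2k}$ for $0\le k\le\lceil\gamma^{-2}\rceil$. Take $L$ large enough that every $d_k\ge\eta$.

The function $\theta\mapsto\sum_i\operatorname{mmse}(X|M_i,[X]_\theta)$ is nonincreasing. By (9) and Lemma 3.3, it varies by $O(\bar B)$ over the interval in (9). Hence, for some $k$, it varies by $O(\gamma^2\bar B)$ between $1-d_k$ and $1-d_{k+1}$. For this $k$, redefine

$$y=d_k-d_{k+1},\qquad S=[X]_{1-d_k},\qquad O=(S,[X]_y),\qquad r=C_0d_{k+1}.$$

Then $d_{k+1}\le2\gamma^2y$, and Step 1 applies to $O$ with $d_{k+1}$ in place of $d$. Let

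$$\hat e_i=X-\mathsf E[X|M_i,S],\qquad \Delta_i=\mathsf E[X|M_i,O]-\mathsf E[X|M_i,S],\qquad \hat N=\langle\hat e_1\hat e_2\rangle .$$

Our choice of $k$ gives $\langle\Delta_i^2\rangle\lesssim\gamma^2\bar B$. By (9) and Lemma 3.1,

$$\langle(\hat e_i-h_i)^2\rangle\lesssim\bar B. \tag{10}$$

The process $h_j$ vanishes on $\{W=j\}$. Thus (9), (10), and Lemma 3.3 also give

$$\operatorname{mmse}(\hat e_j|M_i,S)\lesssim\bar B. \tag{11}$$

Define

$$\hat h=\hat e_1+\hat e_2,\qquad \hat m=X-\hat h,\qquad \xi=\frac{\hat m}{\sqrt{1-\gamma}}+\sqrt{1-\gamma}\;\hat h,\qquad J=(S,[\xi]_y,[m]_r).$$

Given $S$, the process $\xi$ is a function of $M$. We may therefore apply (F1) and (F2) conditionally on $S$. Under any conditioning, the cross terms cancel in

$$\operatorname{mmse}(X|\cdot)-\operatorname{mmse}(\xi|\cdot)=\gamma\operatorname{mmse}(\hat h|\cdot)-\frac{\gamma}{1-\gamma}\operatorname{mmse}(\hat m|\cdot). \tag{12}$$

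The tangent plane at $J$ gives

$$f(O,[m]_r)-f(J)\le\gamma y\,\langle\hat h^2\rangle. \tag{13}$$

Given $(M_i,O)$, the processes $\hat h$ and $\hat m$ equal $X+\hat e_j$ and $-\hat e_j$, up to known terms. Under this conditioning, (12) equals

$$\gamma\big[\langle\hat e_i^2\rangle-\langle\Delta_i^2\rangle+2\hat N-2\langle\Delta_i\hat e_j\rangle\big]-\frac{\gamma^2}{1-\gamma}\operatorname{mmse}(\hat e_j|M_i,O).$$

The process $\Delta_i$ is orthogonal to every function of $(M_i,S)$. Hence (11) and the Cauchy–Schwarz inequality give $|\langle\Delta_i\hat e_j\rangle|\lesssim\gamma\bar B$. Also $r\operatorname{mmse}(m|M_i,O)\lesssim\gamma^2y\bar B$. The tangent plane at $O$ now gives

$$f_i(O)-f_i(J)\ge\gamma y\big[\langle\hat e_i^2\rangle+2\hat N-C\gamma\bar B\big]. \tag{14}$$

Insert (13) and (14) into (8), and use $\langle\hat h^2\rangle=\langle\hat e_1^2\rangle+\langle\hat e_2^2\rangle+2\hat N$. We obtain $2\gamma y\hat N\le g(Y_1)+C\gamma^2y\bar B$. The ratio $y/\kappa$ is bounded below in terms of $\nu$ and $c_*$, so

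$$\hat N\le C_\nu\,g(Y_1)/\kappa+C\nu^4\bar B. \tag{15}$$

**Step 4: separating the noises.** The errors $\hat e_1$ and $\hat e_2$ use the same noise. Let $\hat a_i=\mathsf E[|\hat e_i|\,|\,M]$. We claim that

$$\langle\hat a_1\hat a_2\rangle\le\hat N. \tag{16}$$

Fix $M$, and regard the vector $\mathsf E[X|M_i,S]$ as a function of the Gaussian noise $Z$ in $S$. Its Jacobian $H_i(Z)$ is a positive multiple of the posterior covariance matrix, and is therefore positive semidefinite. The Gaussian covariance formula gives

$$\sum_t\operatorname{Cov}(\hat e_{1t},\hat e_{2t}|M)=\int_0^1\mathsf E\operatorname{tr}\Big(H_1(Z)\,H_2\big(sZ+\sqrt{1-s^2}\,Z'\big)\Big)\,ds\ge0,$$

where $Z'$ is an independent copy of $Z$. This is the argument behind Hu's correlation inequality [20]. Because $X$ is binary, both errors have the sign of $X-1/2$. Thus the product of their conditional means is $\hat a_1\hat a_2$, which proves (16).

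**Step 5: returning to the Poisson outputs.** In each slot, let $E_1=\{\hat a_1\le\hat a_2\}$, and let $E_2$ be its complement. Since $a_j\le1$, we have

$$N\le\sum_i\langle1_{E_i}|e_i|\rangle .$$

For an observation $O'$, put

$$P_1=\mathsf E[1_{E_i}X|M_i,O'],\qquad P_0=\mathsf E[1-X|M_i,O'].$$

The mean absolute estimation error on $E_i\cap\{X=1\}$ is $\langle P_0P_1\rangle$. As $P_0+P_1\le1$, this is at most

$$\Big\langle\frac{P_0P_1}{P_0+P_1}\Big\rangle,\qquad\text{where }0/0=0 .$$

In each slot, the last expression is the minimum mean square error of $X$ under the measure restricted to $E_i\cup\{X=0\}$. By (F3), it is no larger for any $K_\theta$ than for $S$. For $S$, we use

$$\frac{P_0P_1}{P_0+P_1}\le\min\{P_0,P_1\}\le\frac{P_0P_1}{\nu}+2P_0(1-P_0)1\{P_0<\nu\}.$$

Repeat the argument with $X=0$ and $X=1$ exchanged, and add the two bounds. This gives

$$N\le\nu^{-1}\langle\min\{\hat a_1,\hat a_2\}\rangle+2\sum_i\big\langle|\hat e_i|\,1\{|\hat e_i|<\nu\}\big\rangle. \tag{17}$$

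Let $c_1=c_*/2$, and assume $\nu<c_1$. On $\{W=j\}$ we have $|h_i|\ge2c_1$. By (10), the events

$$\{W=j,\ |\hat e_i|<c_1\}\qquad\text{and}\qquad\{W=j,\ \hat a_i<c_1\}$$

therefore have average probability $O(\bar B)$. Splitting according to $W$, the same is true of $\{\hat a_1,\hat a_2<c_1\}$ and of $\{|\hat e_i|,\hat a_j<c_1\}$.

For the first term of (17), distinguish whether $\max\{\hat a_1,\hat a_2\}\ge\nu^2$. For the second, distinguish whether $\hat a_j\ge c_1$. Using (16), we obtain

$$\langle\min\{\hat a_1,\hat a_2\}\rangle\le\nu^{-2}\hat N+C\nu^2\bar B,\qquad \big\langle|\hat e_i|\,1\{|\hat e_i|<\nu\}\big\rangle\le\hat N/c_1+C\nu\bar B .$$

Thus $N\lesssim\nu^{-3}\hat N+\nu\bar B$. Substituting (15) and the definition of $\bar B$ completes the proof. ∎

## V. Average power constraint

Suppose that the input must also satisfy $T^{-1}\int_0^TX(t)\,dt\le\sigma$, where $\sigma>0$. Put $p_0=\min\{\sigma,1/2\}$ and

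$$\beta_*(z,p)=\min\Big\{1-z,\ \frac{z(1+z-2p)}{z+(p-z)^2}\Big\},$$

so that $\beta_*(z,1/2)=\beta_*(z)$.

**Theorem 3.** Under this constraint, Theorem 1 holds for $\delta\le z\le2p_0-\delta$, with the following changes. The constant $s_0$ depends on $\delta$ and $\sigma$. Schemes are restricted to $p\le\sigma$. The thresholds $\beta_*(z)$ and $\beta_*(1-z)$ become $\beta_*(z,p_0)$ and $\beta_*(1-z,1-p_0)$.

*Proof.* Appendix A proves Lemma 2 in this generality, with $p$ maximizing $H+\ell$ over the permitted duty cycles. Theorem 2 holds for every $\bar p$. The proof of Theorem 1 therefore applies unchanged. ∎

## VI. Final remarks

For large dark currents, the sum-rate gap exhibited in [3] is due entirely to the outer bound. On the channels of Theorem 1, no multi-letter scheme improves on the sum rate of RTD with a binary type variable.

Three restrictions remain.

- The constant $s_0$ is very large, because of the choice of scale in Step 3. In particular, we do not settle the numerical example $(s_1,s_2)=(0.1,1)$ of [3].
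- The proof needs both slot types to carry data. This excludes the ends of the interval $0<z<1$ and the weights outside the ranges in Theorem 1.
- The proof needs both outputs to be close to Gaussian, and it needs $s_2-s_1$ to be large in order to insert a Gaussian component into the path. The concavity in (F2) can fail for non-Gaussian channels [21].

A version of Lemma 5 for a general Poisson output, with good constants, would be a natural route to the remaining cases.

## References

[1] A. Lapidoth, İ. E. Telatar, and R. Urbanke, "On wide-band broadcast channels," *IEEE Trans. Inf. Theory*, 2003.

[2] A. D. Wyner, "Capacity and error exponent for the direct detection photon channel, Parts I and II," *IEEE Trans. Inf. Theory*, 1988.

[3] H. Kim, B. Nachman, and A. El Gamal, "Superposition coding is almost always optimal for the Poisson broadcast channel," arXiv:1508.04228.

[4] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

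[5] C. Nair and A. El Gamal, "An outer bound to the capacity region of the broadcast channel," *IEEE Trans. Inf. Theory*, 2007.

[6] N. V. Shende and A. B. Wagner, "The stochastic-calculus approach to multi-receiver Poisson channels," arXiv:1708.04258.

[7] B. Hajek and M. Pursley, "Evaluation of an achievable rate region for the broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

[8] Y. Geng, V. Jog, C. Nair, and Z. V. Wang, "An information inequality and evaluation of Marton's inner bound for binary input broadcast channels," *IEEE Trans. Inf. Theory*, 2013.

[9] C. Nair, H. Kim, and A. El Gamal, "On the optimality of randomized time division and superposition coding for the broadcast channel," 2016.

[10] C. Nair, "On Marton's achievable region: Local tensorization for product channels with a binary component," 2020.

[11] Y. Geng, A. Gohari, C. Nair, and Y. Yu, "On Marton's inner bound and its optimality for classes of product broadcast channels," *IEEE Trans. Inf. Theory*, 2014.

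[12] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[13] A. Gohari, Y. Liu, and C. Nair, "The capacity region for classes of sum-broadcast channels," arXiv:2606.12839.

[14] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

[15] F. Salek and G. Smith, "A single-letter characterization of the broadcast channel capacity region," arXiv:2612.20853.

[16] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[17] D. Guo, S. Shamai, and S. Verdú, "Mutual information and conditional mean estimation in Poisson channels," *IEEE Trans. Inf. Theory*, 2008. See also R. Atar and T. Weissman, arXiv:1101.0302.

[18] M. Payaró and D. P. Palomar, "A multivariate generalization of Costa's entropy power inequality," arXiv:0804.4517. See also arXiv:0903.1945.

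[19] A. Makur and Y. Polyanskiy, "Comparison of channels: Criteria for domination by a symmetric channel," *IEEE Trans. Inf. Theory*, 2018.

[20] Y. Hu, "Itô–Wiener chaos expansion with exact residual and correlation, variance inequalities," *J. Theoret. Probab.*, 1997.

[21] A. Kireeva and J.-C. Mourrat, "Breakdown of a concavity property of mutual information for non-Gaussian channels," arXiv:2304.05129.

## Appendix A: Proof of Lemma 2

We include the power constraint of Section V. The unconstrained case has $p_0=1/2$.

Let $\rho$ range over probability measures on pairs $(w,q)\in\{1,2\}\times[0,1]$ whose mean $p=\int q\,d\rho$ is permitted. The function

$$H(p)+\int\varphi_w(q)\,d\rho$$

is continuous, concave in $\rho$, and affine in $\lambda$. It therefore has a saddle point $(\lambda,\rho)$, minimizing in $\lambda$ and maximizing in $\rho$.

Optimality of $\rho$ gives a supporting line $\ell$ of the concave envelope of $\max\{\varphi_1,\varphi_2\}$. We have $\ell(q)=\varphi_w(q)$ on the support of $\rho$, and $p$ maximizes $H+\ell$ over the permitted duty cycles. Optimality of $\lambda$ shows that

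$$b:=\int D\,d\rho-D(p)$$

satisfies $b\ge0$ if $\lambda<1$, and $b\le0$ if $\lambda>0$.

It suffices to obtain the conclusions along a subsequence of any sequence with $s_1\to\infty$. By Lemma 1, $p\to p_0$. Also $\ell/\varepsilon$ is bounded, since $\ell(0),\ell(1)\ge0$ and $\ell(p)=O(\varepsilon)$. Pass to a subsequential limit, divide $\varphi_w$, $\ell$, and $b$ by $\varepsilon$, and keep the same notation. Then

$$\varphi_1=\lambda q(1-q)(z-q),\qquad \varphi_2=q(1-q)\big[(1-\lambda)(q-z)-\beta\big].$$

The support and sign conditions persist in the limit. Below we use only

$$0<z<1,\qquad 2p_0-1<z<2p_0,\qquad 0\le\beta<\beta_*(z,p_0).$$

The first two conditions are invariant under $(z,p_0)\mapsto(1-z,1-p_0)$, so the argument also covers exchanged receivers. If the law of $q$ has two atoms $q'$ and $q''$, then

$$b=\operatorname{Var}(q)\,(q'+q''+p_0-1-z). \tag{18}$$

*Suppose that $\ell(1)=0$.* Write $\ell=k(1-q)$. Then

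$$k\ge\max\{\lambda z^2/4,\ (1-\lambda)(1-z)-\beta\}>0 .$$

The function $\varphi_2/(1-q)$ is convex and vanishes at $0$, so $\varphi_2$ cannot touch $\ell$ in $[0,1)$. The function $\varphi_1$ can touch there only at $z/2$, and only if $\lambda>0$. Since $z/2<p_0<1$, the atoms must be $z/2$ and $1$. Equation (18) gives $b>0$, contradicting $\lambda>0$. Hence $\ell(1)>0$.

*Suppose that $\ell(0)=0$.* Write $\ell=kq$, where $k>0$ and $k\ge\lambda z$. Now $\varphi_1$ cannot touch $\ell$ in $(0,1]$, so $\varphi_2$ must. This forces $\lambda<1$, with contact point $q'<1$ and slope $k$ given by

$$q'=\frac12\Big(1+z+\frac\beta{1-\lambda}\Big)>p_0,\qquad k=(1-\lambda)(1-q')^2 .$$

The atoms are $0$ and $q'$. Since $b\ge0$, equation (18) gives $q'\ge1+z-p_0$. Therefore

$$\beta\ge(1-\lambda)(1+z-2p_0),\qquad \lambda z\le(1-\lambda)(p_0-z)^2 .$$

Together these imply $\beta\ge\beta_*(z,p_0)$, a contradiction. Hence $\ell(0)>0$.

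Each $\psi_w$ is thus a nonnegative polynomial of degree at most three that is positive at both endpoints. If it has a zero $q_w$ in $[0,1]$, it equals $(q-q_w)^2$ times an affine function positive on $[0,1]$.

If $\rho$ charged only one type, that zero would be $p_0$. Matching the two leading coefficients would give one of

$$\psi_1=\lambda(q-p_0)^2(1+z-2p_0-q),\qquad \psi_2=(q-p_0)^2\big[(1-\lambda)(q-1-z+2p_0)-\beta\big].$$

The first is nonpositive at $1$, and the second is nonpositive at $0$. So both types have positive mass. Since $\varphi_w(q_w)=\ell(q_w)>0$, we conclude that $0<\lambda<1$ and $0<q_1<z<q_2<1$.

Now return to large finite $s_1$. Both types have mass bounded away from zero, and $\lambda$ stays away from $0$ and $1$, so $b=0$. Each $\psi_w/\varepsilon$ is nonnegative, has a zero, and converges in $C^2$ to the polynomial just described. Its zero is therefore unique, and (2) holds. Thus $\rho$ is a balanced scheme. ∎

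## Appendix B: Proof of Lemma 3

Fix a slot and condition on $(M_i,O)$. Divide the outcomes into the three groups $x_i=0$, $x_i=1$, and $x_i=q_j$, with probabilities $P_0$, $P_1$, and $P_*$. Let $v$ be the mean of $h_i$ in the last group, and put

$$\Sigma=P_0P_1+P_0P_*+P_1P_* .$$

By (2), $\operatorname{Var}(x_i)$ is within constant factors of $\Sigma$. Also $o_i=\langle P_*v^2\rangle$.

1. The conditional mean of $(\pi-x_i)^2$ is $\operatorname{Var}(x_i)+P_*^2v^2$. Moreover, $P_*v^2\le2P_*^2v^2+2\Sigma$, as one sees by distinguishing whether $P_*\ge1/2$.

2. Expand $\chi(\pi)$ to first order about $x_i$. The remainder is controlled by part 1. The mean of the linear approximation differs from that of $\chi(x_i)+\chi'(x_i)h_i$ by $-\operatorname{Cov}(\chi'(x_i),X)$, which is $O(\|\chi\|\Sigma)$.

3. The variance of $\xi$ within groups is $k^2(\mathsf E h_i^2-P_*v^2)$. Its variance between groups is $O(\Sigma)$.

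4. Replacing $X$ by $X-\zeta h$ lowers the variance within groups by $\zeta'(\mathsf E h_i^2-P_*v^2)$. It changes the three group means from $0,\ 1,\ q_j+v$ to
$$\zeta q_i,\qquad 1-\zeta(1-q_i),\qquad q_j+(1-\zeta)v.$$
The squared distance between the first two falls by $\zeta'$. The squared distance between the first and third falls by
$$\zeta(q_i+v)\big(2q_j+(2-\zeta)v-\zeta q_i\big)\ge c-Cv^2 .$$
The remaining pair is symmetric. Hence the variance between groups falls by at least $c\Sigma-CP_*v^2$.

For parts 5 and 6, condition on $O$ alone. Use the two groups $W=w$, with probabilities $P_w$ and means $v_w=\mathsf E[h|O,W=w]$. Here $\operatorname{Var}(m)=(q_1-q_2)^2P_1P_2$.

5. The variance within groups falls by at most $\zeta'\mathsf E h^2$. The variance between groups falls by at most
$$CP_1P_2|v_1-v_2|\le\omega\operatorname{Var}(m)+C\omega^{-1}(P_1v_1^2+P_2v_2^2).$$
By Jensen's inequality, $\langle P_jv_j^2\rangle\le o_i(O)$.

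6. Bound $\chi(\mathsf E[X|O])$ by the tangent to $\chi$ at $m$. Its mean is the mean of $\chi(m)+\chi'(m)h$, minus $\operatorname{Cov}(\chi'(m),X)$. The covariance is $O(\|\chi\|P_1P_2)$. Since $\chi(0)=\chi(1)=0$, we have $\langle\chi(m)+\chi'(m)h\rangle=\Lambda_1(\chi)+\Lambda_2(\chi)$.

7. The quantity $u_i$ is a minimum mean square error. So is each slot's contribution to $\langle h_i^2\rangle-o_i$, under the measure restricted to $\{W=j\}$. Both decrease when observations are added. By (F3), both also decrease when $O'$ is replaced by $O\succeq O'$. ∎
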